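\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of Korsky's Bound for Sums of Unit Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Korsky showed that unit fractions with total exceeding a large number $K$, not necessarily distinct, always have a subsum between $1-\exp(-c\sqrt{K\log K})$ and $1$. We give a short, self-contained proof of this theorem. Reserving the smallest fractions lets us replace a normal approximation by a sign argument with the Fej\'er kernel. A single double sum then handles all denominators together.
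\end{abstract}

\section{Introduction}

For a finite multiset $A$ of positive integers, put $\R(A)=\sum_{a\in A}1/a$. By a \emph{subsum} of $A$ we mean a number $\R(S)$, where $S$ is a submultiset of $A$. We are interested in
\[
 \varepsilon(A)=\min\{1-s:\ s\text{ is a subsum of }A,\ s\le1\}.
\]

A question of Erd\H{o}s and Graham \cite[Section~4]{EG} is whether $\varepsilon(A)$ must be exponentially small in $K$ when $\R(A)>K$. Their own bound was $O(K^{-2})$. The strongest bound we know of is the following theorem of Korsky \cite[Theorem~1]{Korsky}, for which we give a simpler proof.

\begin{theorem}[Korsky]\label{thm:main}
For suitable absolute constants $c>0$ and $K_0$, the following holds. If $K\ge K_0$ and $A$ is a finite multiset of positive integers with $\R(A)>K$, then
\[
 \varepsilon(A)\le\exp\bigl(-c\sqrt{K\log K}\bigr).
\]
\end{theorem}

The Fourier approach to such problems comes from Croot \cite{Croot}, and was developed by Bloom \cite{Bloom} and by Liu and Sawhney \cite{LS}, all in the setting of exact sums of distinct unit fractions. For multisets, Korsky merges equal fractions and sorts the denominators into dyadic groups. He bounds each group by comparing a random subsum with a normal random variable. Adding up the groups requires separate arguments for primes and composites, the latter involving a divisor count and an optimization over size and multiplicity.

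We keep the merging step and, like Korsky, aim for the inequality $K\ll x^2/\log x$, where $x=\log(1/\varepsilon(A))$. Two observations shorten the rest. First, if the smallest fractions are reserved for a final adjustment, the other fractions need only have closely spaced subsums in a short interval, which may lie anywhere in $[0,1]$. Near the center of a suitable symmetric random sum, every low frequency contributes with a favorable sign, so no normal approximation is needed. Second, the denominators $n$ that cause trouble at a high frequency are easily counted once we fix the quotient of $n$ by its least prime factor. This removes the dyadic groups, the separate treatment of composites, and the optimization.

Section~\ref{sec:reduction} prepares the multiset and Section~\ref{sec:criterion} states the one lemma we need. The theorem is deduced in Section~\ref{sec:arithmetic}, and the lemma is proved in Section~\ref{sec:fourier}.

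Throughout, $\log$ is the natural logarithm and $\|\beta\|$ is the distance from $\beta$ to the nearest integer. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute.

\section{Reserving and merging fractions}\label{sec:reduction}

Let $\R(A)>K\ge2$. There is nothing to prove if $\varepsilon(A)=0$, so we may set $N=1/\varepsilon(A)$ and $x=\log N$. Then
\begin{equation}\label{eq:gap}
 A\text{ has no subsum in }(1-N^{-1},1].
\end{equation}

Add up the fractions $1/a$, for $a\in A$, from smallest to largest, and stop as soon as the total is at least $1$. Let $A_0$ be the multiset of denominators used, and let $M$ be the last of them. Then $\R(A_0)<2$, and every element of $A\setminus A_0$ is at most $M$. The partial sums climb from $0$ to at least $1$ in steps of at most $1/M$, so
\begin{equation}\label{eq:reserve}
 \text{every point of $[0,1]$ is within $1/(2M)$ of a subsum of $A_0$.}
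\end{equation}
One partial sum lies in $[1-M^{-1},1)$, so \eqref{eq:gap} gives $M\le N$. It also gives $1\notin A$, and hence $M\ge2$.

Next, following \cite[Section~2]{Korsky}, we merge equal elements of $A\setminus A_0$. As long as some $n$ occurs at least $p$ times for a prime $p\mid n$, exchange $p$ copies of $n$ for one copy of $n/p$. An exchange preserves the reciprocal sum, creates no new subsum, and lowers the number of elements. By \eqref{eq:gap}, it never produces the element $1$. When no exchange remains, delete the denominators that occur exactly once. This costs at most $\sum_{2\le n\le N}1/n\le x$.

Call the resulting multiset $B$, and put $W=\R(B)$. Every subsum of $B$ is a subsum of $A\setminus A_0$. If $n$ occurs in $B$, write $m_n$ for its multiplicity and $P^-(n)$ for its least prime factor. Then
\begin{equation}\label{eq:standing}
 2\le n\le M\le N,\qquad 2\le m_n<P^-(n),\qquad K<W+x+2.
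\end{equation}
In particular $W<N$, so $K<N+\log N+2$. By taking $K_0$ large, we may therefore suppose that $N\ge10$.

\section{A criterion for closely spaced subsums}\label{sec:criterion}

From now on, sums and products indexed by $n$ run over the distinct elements of $B$. Put $\ell=640\log N$. We call $n$ \emph{resonant} at an integer $t$ if
\begin{equation}\label{eq:resonant}
 m_n\,n\,\|t/n\|^2\le\ell^2,
\end{equation}
and we let $W(t)$ be the sum of $m_n/n$ over the denominators resonant at $t$.

\begin{lemma}\label{lem:dense}
Let $N\ge10$ and $M\ge2$. Let $B$ be a finite multiset of positive integers with multiplicities $2\le m_n\le n$ and reciprocal sum $W$. Suppose that
\begin{equation}\label{eq:hyp}
 W\ge\ell,\qquad\text{and}\qquad
 W(t)\le\frac W2\quad\text{for all integers $t$ with }\frac M2<t\le N^3.
\end{equation}
Then there is $\sigma\in[0,1/5]$ such that every real $u$ with $|u-\sigma|\le1/(2M)$ is at distance less than $1/(2N)$ from a subsum of $B$.
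\end{lemma}

To prove the lemma, we will select a block of copies of each $1/n$, possibly empty, and then use each block zero, one or two times at random. The centered Fourier transform of this random subsum is a product of squared cosines. The nonresonant denominators make it small at frequencies between $M/2$ and $N^3$. At lower frequencies we use only that it is nonnegative.

\section{Bounding the resonant contribution}\label{sec:arithmetic}

We return to the multiset $B$ constructed in Section~\ref{sec:reduction}.

\subsection{Removing the least prime factor}

We claim that
\begin{equation}\label{eq:Wt}
 W(t)\ll\frac{x^2}{\log x}\qquad(M/2<t\le N^3).
\end{equation}
To each $n$ resonant at $t$, attach a pair $(k,q)$, where $k=n/P^-(n)$ and $q$ is a multiple of $n$ nearest to $t$. Then $k\mid q$. Also $|q-t|=n\|t/n\|\le M/2<t$, so $0<q<2N^3$. By \eqref{eq:standing} and \eqref{eq:resonant},
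\[
 \frac{m_n}{n}\le\min\left\{\frac1k,\frac{\ell^2}{(q-t)^2}\right\},
\]
where the minimum means $1/k$ if $q=t$.

Given $(k,q)$, the denominator $n$ is determined by the prime $n/k$, which divides $q$. The number $\omega(q)$ of primes dividing $q$ satisfies $\omega(q)!\le q<2N^3$, so each pair is attached to $O(x/\log x)$ denominators. Hence
\[
 W(t)\ll\frac{x}{\log x}\sum_{1\le k\le N}\ \sum_{q\in k\Z}
 \min\left\{\frac1k,\frac{\ell^2}{(q-t)^2}\right\}.
\]
In the inner sum, bound the nearest term on each side of $t$ by $1/k$, and compare the other terms with an integral. The inner sum is then at most
\[
 \frac2k+\frac2k\int_0^\infty\min\left\{\frac1k,\frac{\ell^2}{v^2}\right\}dv
 =\frac2k+\frac{4\ell}{k^{3/2}}.
\]
Summing over $k\le N$ gives $O(x+\ell)=O(x)$, which proves \eqref{eq:Wt}.

\subsection{Proof of the theorem}

Suppose that $B$ satisfies \eqref{eq:hyp}. Take $\sigma$ from Lemma~\ref{lem:dense}, and put $\tau=1-1/(2N)$. Since $\tau-\sigma\in[0,1]$, \eqref{eq:reserve} provides a subsum $s$ of $A_0$ with $|\tau-s-\sigma|\le1/(2M)$. The lemma, with $u=\tau-s$, provides a subsum $b$ of $B$ with $|s+b-\tau|<1/(2N)$. But then $s+b$ is a subsum of $A$ in $(1-N^{-1},1)$, contrary to \eqref{eq:gap}.

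Thus \eqref{eq:hyp} fails: either $W<\ell$, or $W<2W(t)$ for some integer $t\in(M/2,N^3]$. In both cases \eqref{eq:standing} and \eqref{eq:Wt} give
\[
 K<W+x+2\ll\frac{x^2}{\log x}.
\]
This forces $x\gg\sqrt K$, and therefore $x^2\gg K\log x\gg K\log K$ once $K_0$ is large. As $x=\log(1/\varepsilon(A))$, Theorem~\ref{thm:main} follows.

\section{Proof of the criterion}\label{sec:fourier}

Let $B$ be as in Lemma~\ref{lem:dense}. We will use the elementary inequality
\begin{equation}\label{eq:sine}
 \sum_{j=1}^r\sin^2(\pi j\beta)\ge\min\left\{\frac r4,\ r^3\|\beta\|^2\right\},
\end{equation}
valid for real $\beta$ and integers $r\ge1$. To check it, assume $0\le\beta\le1/2$. If $r\beta\le1/2$, it follows from $\sin(\pi j\beta)\ge2j\beta$. Otherwise $\sin(\pi\beta)\ge2\beta>1/r$, and the sum equals
\[
 \frac14\left(2r+1-\frac{\sin((2r+1)\pi\beta)}{\sin(\pi\beta)}\right)\ge\frac r4.
\]

\subsection{Choosing the blocks}

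Put $r_n=\lceil m_n/\ell\rceil$. Either $r_n=1$ or $r_n\le2m_n/\ell$, and in both cases $2r_n\le m_n$. Define independent random variables $Y_n$ by
\[
 \mathbb P\left(Y_n=\frac jn\right)=\frac{m_n}{10Wr_n^2}\qquad(1\le j\le r_n),
\]
with $Y_n=0$ otherwise. This is legitimate because the displayed probabilities total $m_n/(10Wr_n)\le\ell/(10W)<1$. Since $Y_n\le r_n/n$,
\begin{equation}\label{eq:mean}
 \sum_n\E[Y_n]\le\sum_n\frac{m_n}{10Wr_n}\cdot\frac{r_n}{n}=\frac1{10}.
\end{equation}

Fix an integer $t\in(M/2,N^3]$. If $n$ is not resonant at $t$, then $\ell^2<m_nn\|t/n\|^2\le n^2$. In particular $n>\ell$, and
\[
 r_n\le\frac n\ell+1\le\frac{2n}\ell,\qquad
 r_n\|t/n\|^2\ge\frac{m_n}{\ell}\|t/n\|^2>\frac\ell n.
\]
For such $n$, inequality \eqref{eq:sine} gives
\[
 \E\left[\sin^2(\pi tY_n)\right]
 \ge\frac{m_n}{10W}\min\left\{\frac1{4r_n},\ r_n\|t/n\|^2\right\}
 \ge\frac{\ell}{80W}\cdot\frac{m_n}{n}.
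\]
By \eqref{eq:hyp}, the sum of $m_n/n$ over these $n$ is at least $W/2$. Independence and $1-z\le e^{-z}$ now yield
\begin{equation}\label{eq:decay}
 \E\Bigl[\prod_n\cos^2(\pi tY_n)\Bigr]
 =\prod_n\left(1-\E\left[\sin^2(\pi tY_n)\right]\right)
 \le e^{-\ell/160}=N^{-4}.
\end{equation}

Sum \eqref{eq:decay} over $t$ and add \eqref{eq:mean}. The total expectation is at most $1/N+1/10\le1/5$. We can therefore fix an outcome $(y_n)$ of $(Y_n)$ for which
\begin{equation}\label{eq:blocks}
 \sigma+\sum_{M/2<t\le N^3}\phi(t)\le\frac15,
 \qquad\text{where}\quad
 \sigma=\sum_ny_n,\quad \phi(t)=\prod_n\cos^2(\pi ty_n).
\end{equation}

\subsection{Subsums near the center}

Let $X=\sum_n\xi_ny_n$, where the $\xi_n$ are independent and equal $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. Because $2r_n\le m_n$, each value of $X$ is a subsum of $B$. Moreover,
\[
 |X-\sigma|\le\sigma\le\frac15,\qquad
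 \E\left[e^{2\pi it(X-\sigma)}\right]=\prod_n\frac{1+\cos(2\pi ty_n)}2=\phi(t).
\]

Take $H=\lceil N^3\rceil$, and consider the Fej\'er kernel
\[
 F(z)=\sum_{|t|<H}\left(1-\frac{|t|}H\right)e^{2\pi itz}
 =\frac{\sin^2(\pi Hz)}{H\sin^2(\pi z)}.
\]
Let $|u-\sigma|\le1/(2M)$. Taking expectations term by term,
\[
 \E[F(X-u)]=1+2\sum_{t=1}^{H-1}\left(1-\frac tH\right)\phi(t)\cos\bigl(2\pi t(\sigma-u)\bigr).
\]
The terms with $t\le M/2$ are nonnegative, since $\phi(t)\ge0$ and $|2\pi t(\sigma-u)|\le\pi/2$. Applying \eqref{eq:blocks} to the other terms gives $\E[F(X-u)]\ge3/5$. Hence some value $b$ of $X$ satisfies $F(b-u)\ge3/5$.

We know that $|b-u|\le1/5+1/4<1/2$. On the other hand, for $1/(2N)\le|z|\le1/2$,
\[
 F(z)\le\frac1{4Hz^2}\le\frac{N^2}{H}\le\frac1{10}.
\]
It follows that $|b-u|<1/(2N)$. This proves Lemma~\ref{lem:dense} and completes the proof of Theorem~\ref{thm:main}.

\section*{Acknowledgments}

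Besides the theorem itself, several ingredients are taken from Korsky's paper \cite{Korsky}: the merging step, the idea of using each denominator with small probability and then taking a uniform number of copies, an inequality of the form \eqref{eq:sine}, and the bound on $\omega(q)$, which is applied there to prime denominators. Discarding low frequencies by their sign, and controlling high frequencies through nearby multiples of the denominators, are features of Croot's method \cite{Croot}; see also \cite[Section~3]{Bloom}. Reserving some terms for a final correction is a familiar device, used in a different form for unit fractions in \cite{CFHMPSV}. Detecting close approximations with the Fej\'er kernel is classical.

\end{document}
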